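\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Quadratic derivative Schr\"odinger equations]{Quadratic derivative Schr\"odinger equations in the plane: large data at the scaling exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger equations in $2+1$ dimensions with general quadratic derivative nonlinearities. Bejenaru proved local well-posedness above the scaling exponent for small data with decay and one angular derivative. We remove the smallness and the decay, and we replace the angular derivative by summability of the angular Fourier series. For gradient nonlinearities, and for those in divergence form, we reach the scaling exponent, and small solutions are global and scatter. We also show that our regularity thresholds are sharp for Lipschitz or $C^2$ dependence on the data.
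\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problems
\begin{align}
iu_t-\Delta u&=B(u,u),&u(0)&=u_0,\label{eq1}\\
iu_t-\Delta u&=\mathcal Q(\nabla u,\nabla\bar u),&u(0)&=u_0,\label{eq2}
\end{align}
for $u:\R\times\R^2\to\mathbb C^d$. The components of $\mathcal Q$ are arbitrary quadratic forms. The map $B$ is symmetric and real-bilinear, and its components are linear combinations of the products $\tilde u_i\partial_l\tilde v_j$ and $\tilde v_j\partial_l\tilde u_i$, where $\tilde u$ stands for $u$ or $\bar u$. We say that $B$ is in \emph{divergence form} if they are combinations of the terms $\partial_l(\tilde u_i\tilde v_j)$. The gradient of a solution of \eqref{eq2} solves a system \eqref{eq1} in divergence form. The scaling exponent is $s_c=0$ for \eqref{eq1} and $s_c=1$ for \eqref{eq2}.

Regularity alone does not make these problems well-posed. Mizohata \cite{M} showed that $L^2$ well-posedness of $iu_t-\Delta u=b(x)\cdot\nabla u$ requires a uniform bound on the integrals of $\operatorname{Re}b\cdot\omega$ over segments with direction $\omega$. In \eqref{eq1} the coefficient $b$ is the solution itself, and no Sobolev norm controls such integrals. Kenig, Ponce and Vega \cite{KPV} obtained local solutions for smooth decaying data. The nonlinearity $\bar u\nabla\bar u$ is an exception which needs no decay \cite{G}.

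Let $\mathcal R=x_1\partial_2-x_2\partial_1$. Bejenaru \cite{B1} proved local well-posedness for all $s>s_c$, provided that $u_0$ and $\mathcal Ru_0$ are small in a weighted $H^s$ space. At frequency $\la$ the weight is $\jb{x/\la}^{1/2+\varepsilon}$. He asked what happens at $s=s_c$ and whether this decay is optimal. In \cite{B2} he treated small decaying data without angular regularity for $s>s_c+1$, and raised the question of large data. Bejenaru and Tataru \cite{BT} extended that second result to large data and to higher dimensions. To our knowledge, $s>s_c+1$ has remained the best range for large data and general nonlinearities.

More is known for special nonlinearities. See \cite{B3} for critical results under a null condition, \cite{D,GMS} for global solutions with small localized data, and \cite{HKO1,HKO2} for the use of radial symmetry and angular regularity in other quadratic Schr\"odinger equations.

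We now describe our data. Let $P_\la$, $\la\in2^{\mathbb Z}$, be radial Littlewood--Paley projections. Let $\Pi_k$ be the projection onto the angular mode $e^{ik\theta}$, and put $f_{\la,k}=P_\la\Pi_kf$. Let $\A$ be either $\ell^1(\mathbb Z)$, or $\ell^2(\mathbb Z)$ with weight $\jb k^\sigma$ for some $\sigma>\frac12$. Both are convolution algebras. For $s\ge0$ set
\begin{equation}\label{Hs}
|f|_\la=\big\|(\|f_{\la,k}\|_{L^2})_k\big\|_{\A},\qquad
\|f\|_{\cH^s}=\sum_\la|f|_\la+\Big(\sum_{\la\ge1}\la^{2s}|f|_\la^2\Big)^{1/2}.
\end{equation}
For \eqref{eq2} we use the spaces with norms
\[
\|f\|_{\W}=\sum_{\la,k}\la\|f_{\la,k}\|_{L^2},\qquad
\|f\|_{H^{s,\sigma}}=\|\jb D^s\jb{\mathcal R}^\sigma f\|_{L^2}.
\]
The space $\W\subset C_0(\R^2)$ is invariant under the scaling of \eqref{eq2}. It contains, for example, every radial function in $\dot B^1_{2,1}$. None of these norms contains a spatial weight.

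Write
\[
S(t)=e^{-it\Delta},\qquad \I F(t)=-i\int_0^tS(t-t')F(t')\,dt',\qquad \B(u,v)=\I B(u,v).
\]
A solution of \eqref{eq1} means a solution of $u=Su_0+\B(u,u)$, where $\B$ is defined on rough functions by summing over their pieces $u_{\la,k}$. We call $s$ \emph{admissible} if $s>0$, or if $s=0$ and $B$ is in divergence form. Section \ref{spaces} defines Banach spaces $Z^s$ of functions on $\R\times\R^2$ and $Z^s_T$ of functions on $[0,T]\times\R^2$. For admissible $s$ they have three properties.

\begin{theorem}\label{Tlin}
We have $\|Sf\|_{Z^s}\ls\|f\|_{\cH^s}$ and $Z^s\subset C_b(\R;\cH^s)$. If $u\in Z^s$, then $S(-t)u(t)$ converges in $\cH^s$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}\label{Tbil}
Uniformly for $T$ in any bounded interval,
\[
\|\B(u,v)\|_{Z^s_T}\ls\|u\|_{Z^s_T}\|v\|_{Z^s_T}.
\]
For fixed $u,v$ the left side tends to $0$ as $T\to0$. If $B$ is in divergence form, the estimate also holds in $Z^s$.
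\end{theorem}

\begin{theorem}\label{Tinv}
Let $u_0\in\cH^s$ and $\cL=2\B(Su_0,\cdot)$. There is $K=K(u_0)$ such that, for all small $T$, the operator $1-\cL$ has an inverse on $Z^s_T$ of norm at most $K$.
\end{theorem}

They lead to our main result.

\begin{theorem}\label{Tmain}
Let $s$ be admissible.
\begin{enumerate}
\item[(a)] For every $u_0\in\cH^s$ there is $T>0$ such that \eqref{eq1} has a unique solution in $Z^s_T\subset C([0,T];\cH^s)$. The same $T$ works on a neighborhood of $u_0$, and there the solution depends on the data in a Lipschitz way. Any given $T$ works for small enough data.
\item[(b)] If $B$ is in divergence form and $\|u_0\|_{\cH^s}$ is small, the solution is global, and $S(-t)u(t)$ converges in $\cH^s$ as $t\to\pm\infty$.
\item[(c)] For every $\mathcal Q$, the conclusions of (a) and (b) hold for \eqref{eq2} in the scale invariant space $\W$. Those of (a) also hold in $H^{s',\sigma}$ for all $s'>1$ and $\sigma>\frac12$. Uniqueness holds in the class $\nabla u\in Z^0_T$, with $\A=\ell^1$.
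\end{enumerate}
\end{theorem}

Decay can take the place of angular regularity, because it implies some.

\begin{corollary}\label{Cor}
Let $0<m<1$, $\sigma\ge0$, $\sigma+m>\frac12$ and $s>s_c+\max(0,1-2\sigma)$. Write $f_1=P_{\le1}u_0$ and $f_\la=P_\la u_0$ for $\la>1$. Suppose that
\[
\sum_{\la\ge1}\la^{2s}\|\jb{x/\la}^m\jb{\mathcal R}^\sigma f_\la\|_{L^2}^2<\infty .
\]
Then Theorem \ref{Tmain} applies to $u_0$. In the case of \eqref{eq1}, $u_0\in\cH^{s'}$ for some $s'>0$, with $\A=\ell^1$. In the case of \eqref{eq2}, $u_0\in\W$.
\end{corollary}

The data of \cite{B1} are the small ones with $\sigma=1$ and $m=\frac12+\varepsilon$. The case $\sigma=0$ gives the range $s>s_c+1$ of \cite{B2,BT}, although the translation invariant decay condition of \cite{BT} is not covered. The last result shows that the exponents in Theorem \ref{Tmain} cannot be lowered.

\begin{theorem}\label{Tsharp}
Let $d=1$.
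\begin{enumerate}
\item[(a)] Let $\mathcal Q=(\partial_1u)^2$ and $s,\sigma\ge0$, with $s\le1$ or $\sigma\le\frac12$. There are no $r,C,T>0$ such that
\[
\|u(t)-v(t)\|_{H^{s,\sigma}}\le C\|u(0)-v(0)\|_{H^{s,\sigma}}
\]
for all solutions with Schwartz data of $H^{s,\sigma}$ norm at most $r$, and all $t\in[0,T]$ for which both exist.
\item[(b)] Suppose that $B$ is not in divergence form. For each small $t>0$, the quadratic map $u_0\mapsto\B(Su_0,Su_0)(t)$ is unbounded from $\cH^0$ to $L^2$, for every choice of $\A$. Hence the flow is not $C^2$ at the origin of $\cH^0$.
\end{enumerate}
\end{theorem}

Here is an outline of the proof. A function with a single angular mode depends only on $t$ and $E=|\xi|^2$. Three such functions interact through an explicit oscillatory kernel, and we estimate this interaction uniformly in the modes. Near the resonant set the phase is essentially linear on short intervals of $E$. There we use a local smoothing norm for the high frequencies, and a maximal norm for the low one, which is propagated by Carleson's theorem. Away from the resonant set the curvature of the phase gives a power gain, and this removes the logarithmic loss of the $X^{s,b}$ method.

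For large data the operator $\cL$ is not small, even for short times. We cut $u_0$ into annuli on which it is small. Since the distance from the origin is convex along a line, few terms of $\cL^N$ survive at high frequency, and so $\cL^N$ is small.

Several ideas come from earlier work. We use $V^2$ and its logarithmic interpolation as in Hadac, Herr and Koch \cite{HHK}. Bejenaru \cite{B3} strengthens $V^2$ by local smoothing and a refined mass norm, and measures the forcing in the dual space. Our space has the same design, with different components. Erdo\u gan, Goldberg and Schlag \cite{EGS} handle large magnetic potentials by showing, through a Volterra-type structure, that a high power of the perturbation is small.

We leave some questions open. The proof is specific to two dimensions. Our lifespan depends on the profile of $u_0$, and we do not bound it in terms of the norm. We also do not study the propagation of the weights in Corollary \ref{Cor}.

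\section{Proof of the main theorem}

We assume Theorems \ref{Tlin}--\ref{Tinv}. The statements about small data follow from the contraction principle in $Z^s_T$ or $Z^s$, and scattering follows from Theorem \ref{Tlin}.

Now fix any $u_0$ and consider the data $u_0+g$. With $u=Su_0+w$ the equation becomes
\[
w=(1-\cL)^{-1}\big(Sg+\B(Su_0,Su_0)+\B(w,w)\big).
\]
Choose $r\ll K^{-1}$. By Theorem \ref{Tbil}, $\|\B(Su_0,Su_0)\|_{Z^s_T}\ll r/K$ for all small $T$. If $\|g\|_{\cH^s}\ll r/K$, the right side is a contraction on the ball of radius $r$ in $Z^s_T$. Its fixed point is Lipschitz and real analytic in $g$. It is holomorphic in $g$ if no conjugates occur in the equation.

Let $u\in Z^s_T$ be any solution with data $u_0$. Then $u-Su_0=\B(u,u)$ lies in the ball of radius $r$ of $Z^s_{T'}$ for small $T'$. So two solutions with the same data agree for a short time. By continuity and time translation they agree on $[0,T]$.

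For (c), let $v$ solve the differentiated system with data $\nabla u_0$, and put $u=Su_0+\I\mathcal Q(v,\bar v)$. Then $\nabla u=v$. With $\A=\ell^1$ we have $\|f\|_\W\approx\|\nabla f\|_{\cH^0}$, which gives the results in $\W$. If $u_0\in H^{s',\sigma}$, take the weighted $\A$, so that $\nabla u_0\in\cH^{s'-1}$. The $L^4$ bound of Lemma \ref{LV} below and the algebra property of $\A$ give $\mathcal Q(v,\bar v)\in L^2_tH^{0,\sigma}$. This controls the low frequencies of $u$ in $C_tH^{s',\sigma}$, and $v$ controls the others. \qed

\section{Definition of the spaces}\label{spaces}

Vector valued functions are treated componentwise. We say that $u$ has \emph{mode $k$} if $\Pi_ku=u$, and \emph{frequency $\la$} if $\hat u$ is supported in $\la/2\le|\xi|\le2\la$. If $u$ has mode $k$, then
\[
\hat u(t,\xi)=e^{ik\theta}U(t,|\xi|^2).
\]
We extend $U(t,E)$ by zero to $E\le0$, and we identify $u$ with $U$. Their $L^2$ norms are proportional, and $S(t)$ acts as multiplication by $e^{itE}$. The \emph{profile} of $U$ is $w=e^{-itE}U$.

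Fix an even $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The operator $Q_{\le L}$ multiplies the time Fourier transform of the profile by $\varphi(\tau/L)$, and $Q_{>L}=1-Q_{\le L}$. We say that $Q_{\le L}U$ has \emph{modulation at most $L$}.

Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$. Given $\delta>0$, put
\[
\chi_z(E)=\chi\Big(\frac{E-z}\delta\Big),\qquad
U^z(t,\rho)=\int\chi_z(E)U(t,E)e^{i\rho E}\,dE .
\]
The norm of $X$ is the sum of the three norms
\begin{align*}
\|U\|_V&=\sup_t\|U(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_j\|w(t_j)-w(t_{j-1})\|_{L^2}^2\Big)^{1/2},\\
\|U\|_C&=\big\|\sup_t|U(t,E)|\big\|_{L^2_E},\\
\|U\|_Y&=\sup_{\delta>0}\Big(\frac1\delta\int\sup_\rho\|U^z(\cdot,\rho)\|_{L^2_t}^2\,dz\Big)^{1/2}.
\end{align*}
It is invariant under time translations and under $u\mapsto\la u(\la^2t,\la x)$. Multiplication by the characteristic function of a time interval is bounded on $X$. So is multiplication by $\psi(E/\la^2)$ for $\psi\in C_c^\infty$. The operator $Q_{\le L}$ is bounded too, as an average of the isometries $U\mapsto e^{it'E}U(t-t',E)$. For $F\in L^2(\R^2)$ let
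\[
\|F\|_N=\sup\Big\{\Big|\iint F\bar G\,dt\,dE\Big|:\ \|G\|_X\le1,\ G\text{ has bounded support in }t\Big\}.
\]

Fix $0<\beta\le\frac1{10}$, with $\beta\le s/10$ if $B$ is not in divergence form. For $u\in C_tL^2$ with a single mode and frequency $\la$, set
\[
\|u\|_{X_\la}=\|U\|_X+\sup_{L\ge\la^2}(L/\la^2)^\beta L^{1/2}\|Q_{>L}U\|_{L^2}.
\]
Let $X_\la[0,T]$ be the space of restrictions to $[0,T]$, with the quotient norm. The norms of $Z^s$ and $Z^s_T$ are given by \eqref{Hs}, with $L^2$ replaced by $X_\la$ and $X_\la[0,T]$. We keep the notation $|u|_\la$ for their dyadic parts.

We need the following standard facts \cite[Section 2]{HHK}. A \emph{step solution} is a function $\sum_j1_{I_j}(t)e^{itE}f_j(E)$ with disjoint intervals $I_j$. Its size is $(\sum\|f_j\|_{L^2}^2)^{1/2}$.

\begin{lemma}\label{LV}
Let $\|U\|_V\le1$. Then $\|u\|_{L^4_{t,x}}\ls1$ and $\|Q_{>L}U\|_{L^2}\ls L^{-1/2}$. For each $J\ge1$ we can write $u$, for almost every $t$, as a sum of $J$ step solutions of size $O(1)$ and a remainder $u'$ with
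\[
\|u'\|_{L^\infty_tL^2_x}+\|u'\|_{L^4_{t,x}}\ls2^{-J/2}.
\]
\end{lemma}

The decomposition comes from approximating the profile within $2^{-n}$ by a step function with $O(4^n)$ steps, and taking differences. We use it as follows. Suppose that a linear operator acts pointwise in time, and that it maps free solutions to $L^2$ with norm $a$. Then it has norm at most $a$ on step solutions. If it also has norm at most $b$ on $L^\infty L^2\cap L^4$, its norm on $V$ is $O(a\log(2+b/a))$.

\section{The linear estimates}

The Carleson--Hunt theorem \cite{C,H} states that
\begin{equation}\label{Car}
\Big\|\sup_{a<b}\Big|\int_a^be^{-itE}\phi(t)\,dt\Big|\Big\|_{L^2_E}\ls\|\phi\|_{L^2}.
\end{equation}

\begin{proposition}\label{Plin}
A step solution of size $1$ has $X$ norm $O(1)$. Moreover $\|\I F\|_X\ls\|F\|_N$.
\end{proposition}

\begin{proof}
For a step solution the $V$ and $C$ bounds are immediate. By Plancherel's theorem, $\|U^z(\cdot,\rho)\|_{L^2_t}^2\ls\sum_j\|\chi_zf_j\|_{L^2}^2$, and this gives the $Y$ bound.

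By symmetry we estimate $\I F$ only for $t>0$. Each of its three norms is a supremum of pairings of $F$ with test functions $G$. We must show that these are bounded in $X$.

\emph{The $V$ norm.} The test functions are step solutions of size $1$.

\emph{The $C$ norm.} Here $G=1_{0<t<t(E)}e^{itE}f(E)$, with $\|f\|_{L^2}=1$ and $t(E)$ bounded and measurable. Apart from the jump at $t=0$, increments of the profile over disjoint time intervals have disjoint supports in $E$. This bounds $\|G\|_V$, and $\|G\|_C\le1$. The dual form of \eqref{Car} gives $\|G^z(\cdot,\rho)\|_{L^2_t}\ls\|\chi_zf\|_{L^2}$, which bounds $\|G\|_Y$.

\emph{The $Y$ norm.} The test functions are $1_{t>0}G$, where
\[
G(t,E)=\frac1\delta\int\chi_z(E)e^{-i\rho(z)E}\int_t^\infty e^{i(t-t')E}\phi_z(t')\,dt'\,dz .
\]
Here $\rho(z)$ is measurable, the $\phi_z$ are supported in a common bounded interval, and $\delta^{-1}\int\|\phi_z\|_{L^2}^2dz\le1$. For fixed $E$ only $|z-E|\le\delta$ contributes. After Cauchy--Schwarz in $z$, the $V$ bound follows from Plancherel's theorem and the $C$ bound from \eqref{Car}.

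To bound $\|G\|_Y$, take another scale $\delta'$, with cutoffs $\chi'_{z'}$. Then $G^{z'}(\cdot,\rho)=\delta^{-1}\int\phi_z*K_z\,dz$, where
\[
K_z(t)=1_{t<0}\int\chi_z(E)\chi'_{z'}(E)e^{i(t+\rho-\rho(z))E}\,dE .
\]
This vanishes unless $|z-z'|\le\delta+\delta'$. Let $\delta_*=\min(\delta,\delta')$, and let $z_*$ be the center of the shorter interval. The function $e^{-itz_*}K_z$ has $L^1$ norm $O(1)$ and total variation $O(\delta_*)$. Hence $|\hat K_z(\tau)|\ls\jb{(\tau-z_*)/\delta_*}^{-1}$, uniformly in $\rho$. By Cauchy--Schwarz,
\[
|\widehat{G^{z'}}(\tau,\rho)|^2\ls\frac{\omega}\delta\int_{|z-z'|\le\delta+\delta'}|\hat\phi_z(\tau)|^2\,dz,
\]
where $\omega=1$ if $\delta\le\delta'$, and $\omega=\jb{(\tau-z')/\delta'}^{-2}$ otherwise. In both cases the integral of the right side against $d\tau\,dz'/\delta'$ is $O(1)$.
\end{proof}

Theorem \ref{Tlin} now follows. Indeed $Q_{>L}$ annihilates free solutions, and a profile of bounded $2$-variation has limits at $\pm\infty$. Dominated convergence takes care of the sum over $(\la,k)$.

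We record three consequences for later use. Let $F$ have a single mode and frequency $\nu$. We have $\|Q_{>L}\I F\|_{L^2}\ls L^{-1}\|F\|_{L^2}$. Interpolating this with Lemma \ref{LV} gives
\begin{equation}\label{duh}
\|\I F\|_{X_\nu}\ls\|F\|_N+\|F\|_N^{1-2\beta}\big(\nu^{-1}\|F\|_{L^2}\big)^{2\beta}.
\end{equation}
Since $\|F\|_N\ls\|F\|_{L^1L^2}$, it follows that for bounded $T$
\begin{equation}\label{short}
\|\I F\|_{X_\nu[0,T]}\ls T^{\frac12-\beta}(1+\nu^{-2\beta})\|F\|_{L^2([0,T]\times\R^2)}.
\end{equation}
Finally, if $\la\ge1$ and $u$ has a single mode and frequency $\la$, then
\begin{equation}\label{smooth}
\|\jb x^{-1}u\|_{L^2}\ls\la^{-1/2}\|U\|_X,\qquad
\|\I F_{\la,k}\|_{X_\la}\ls\la^{-1/2}\|\jb xF\|_{L^2},
\end{equation}
where $F$ is now arbitrary. To see this, let $\check U(t,\rho)=\int Ue^{i\rho E}dE$. The $Y$ norm with $\delta=\la^2$ controls $\|\check U\|_{L^\infty_\rho L^2_t}$. Let $G$ correspond to a smooth localization of $\Pi_kF$ to $|\xi|\approx\la$. Since $\partial_E=(2|\xi|)^{-1}\partial_{|\xi|}$,
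\[
\|\check G\|_{L^1_\rho L^2_t}\ls\la^{-1/2}\|\jb{\la\rho}\check G\|_{L^2}\ls\la^{-1/2}\|\jb xF\|_{L^2}.
\]
Both bounds in \eqref{smooth} follow by duality and \eqref{duh}.

\section{Bilinear estimates for single modes}

We prove the bilinear estimate in dual form. All constants are independent of the modes.

\begin{proposition}\label{Ptri}
For $j=1,2,3$ let $u_j$ have mode $k_j$ and frequency $\la_j$. Suppose that one of the $u_j$ has bounded support in time. Put $\la=\max\la_j$ and
\[
\|u_j\|_*=\|U_j\|_X+\sup_{\la_j^2\le L\le\la_j\la}(L/\la_j^2)^\beta L^{1/2}\|Q_{>L}U_j\|_{L^2}.
\]
Then
\[
\Big|\int u_1u_2\bar u_3\,dx\,dt\Big|+\Big|\int u_1u_2u_3\,dx\,dt\Big|\ls\la^{-1}\prod_j\|u_j\|_* .
\]
\end{proposition}

\subsection{Basic estimates}

Normalize $\|u_j\|_*=1$. By symmetry and scaling we may assume $\la_1=1\le\la_2$. The integrals vanish unless $\la_2\approx\la$, so from now on we write $\la=\la_2$. Let $c>0$ be a small constant.

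A term containing a factor $Q_{>c\la^2}u_j$ is $O(\la^{-1})$, by Lemma \ref{LV} and H\"older's inequality in $L^2\times L^4\times L^4$. So we may assume that all modulations are at most $c\la^2$. Then the second integral vanishes. Call the first one $\Lambda$. It vanishes unless $k_3=k_1+k_2$ and $\la_3\approx\la$.

For the rest of this section $(x,y,z)$ denotes $(|\xi_1|^2,|\xi_2|^2,|\xi_3|^2)$, where $\xi_3=\xi_1+\xi_2$. Thus $x\approx1$ and $y,z\approx\la^2$. Put
\[
\Phi=z-x-y,\qquad D=4xy-\Phi^2 .
\]
Only $|\Phi|\ls c\la^2$ contributes to $\Lambda$. Let $\gamma,\phi\in(0,\pi)$ be the angles that $\xi_1$ and $\xi_3$ make with $\xi_2$, so that
\[
\cos\gamma=\frac\Phi{2\sqrt{xy}},\qquad\cos\phi=\frac{y+z-x}{2\sqrt{yz}} .
\]
We use polar coordinates for $\xi_1$ and $\xi_2$. Since $|\partial z/\partial\gamma|=\sqrt D$, a constant multiple of $\Lambda$ equals
\[
\sum_\pm\int_\R\int_{D>0}\frac{e^{\pm i\Psi}}{\sqrt D}\,U_1(t,x)U_2(t,y)\overline{U_3(t,z)}\,dx\,dy\,dz\,dt,
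\qquad\Psi=k_1\gamma-k_3\phi .
\]
The two signs are treated in the same way, and we keep the first. Differentiating the cosine formulas gives $\nabla\Psi=D^{-1/2}(n_1,n_2,n_3)$, with
\begin{equation}\label{grad}
n_1=-k_2+\frac{k_1\Phi}{2x},\qquad n_2=k_1-\frac{k_2\Phi}{2y},\qquad n_3=-k_1+\frac{k_3(\Phi+2x)}{2z}.
\end{equation}

\begin{lemma}\label{Llog}
For arbitrary $u_j$ with these frequencies and modes,
\[
|\Lambda|\ls\la^{-1/2}\log^3(2\la)\,\|U_1\|_{L^2}\|U_2\|_V\|U_3\|_V .
\]
\end{lemma}

\begin{proof}
For $\la\approx1$ use the $L^4$ bound. Let $\la\gg1$, and suppose first that $U_j=e^{itE}f_j$ with $\|f_j\|_{L^2}=1$ for $j=2,3$. By Plancherel's theorem in $t$, we must bound the $L^2_{\tau,x}$ norm of
\[
\int D^{-1/2}g_\tau(y)\,dy,\qquad g_\tau(y)=|f_2(y)f_3(y+\tau)|,\qquad D=4xy-(\tau-x)^2 .
\]
Here $|\tau|\ls\la$, $\partial_xD\approx\la^2$ and $\partial_yD\approx1$. We also have $\|g_\tau\|_{L^1}\le1$ and $\int\|g_\tau\|_{L^2}^2d\tau\le1$.

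On the region where $D$ has a given dyadic size, the $L^2_x$ norm of $D^{-1/2}$ is $O(\la^{-1})$. By Minkowski's inequality each such region contributes $O(\la^{-1/2})$, and $O(\log\la)$ of them cover $D\ge1$. On $D\le1$, Schur's test bounds the operator norm of the kernel by $O(\la^{-1})$. So for free solutions we get $\la^{-1/2}\log\la$. Now apply Lemma \ref{LV} to $u_3$ and then to $u_2$, with $J\approx\log\la$ and the $L^4$ bound for the remainders.
\end{proof}

We have $\|Q_{>c\la}U_1\|_{L^2}\ls\la^{-1/2-\beta}$. By Lemma \ref{Llog} we may therefore assume that $u_1$ has modulation at most $c\la$.

\subsection{Decomposition of the kernel}

Insert smooth cutoffs to $x\approx1$ and $y\approx\la^2$. Fix a dyadic $L_1\approx\la$ so small that $|\Phi|\le4L_1$ implies $D\approx\la^2$ and $z\approx\la^2$. The constant $c$ is chosen afterwards, with $c\ll L_1/\la$. Let $k_*=\max|k_j|$ and
\[
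M_L=\la^{-3}\big(k_*L^2+|k_1|L^3\big).
\]
Let $L_0$ be the largest dyadic $L\le L_1$ with $M_L\le1$. We split the kernel into pieces of three kinds, each with two parameters $L$ and $\kappa$.
\begin{itemize}
\item The \emph{central} piece has the cutoff $\varphi(\Phi/L_0)$. Here $L=L_0$ and $\kappa=1$.
\item The \emph{intermediate} pieces have the cutoffs $\varphi(\Phi/L)-\varphi(2\Phi/L)$, for dyadic $L_0<L\le L_1$. Here $\kappa=1$.
\item The \emph{outer} pieces have the cutoff $1-\varphi(\Phi/L_1)$ times a cutoff to $D\approx\kappa^2\la^2$, for dyadic $\kappa\le1$. Here $L=\la$.
\end{itemize}
Because $|\Phi|\ls c\la^2$, outer pieces are needed only when $\la\gg1$.

The kernel of a piece is $(\la\kappa)^{-1}me^{i\Psi}$, where $m$ is bounded and supported in
\[
\Omega=\{x\approx1,\ y,z\approx\la^2,\ |\Phi|\ls L,\ D\approx\kappa^2\la^2\}.
\]
We denote the corresponding form by $\Lambda'$, and we put
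\[
M=1+M_L,\qquad\delta=c\,\kappa^2LM^{-1/2}.
\]
Let $\partial$ denote derivatives in $(y,z)$. On $\Omega$ we have $\partial D=O(\jb L)$ and $\partial^2D=O(1)$. Consequently $|\partial^\alpha m|\ls(\kappa^2L)^{-|\alpha|}$, and for $|\alpha|\ge1$
\[
|\partial^\alpha D^{-1/2}|\ls\kappa^{-1-2|\alpha|}\jb L\la^{-3}L^{1-|\alpha|}.
\]
For $j=2,3$, formula \eqref{grad} gives $|n_j|\ls|k_1|+k_*\jb L\la^{-2}$, and $|\partial^\alpha n_j|\ls k_*\la^{-2|\alpha|}$ for $|\alpha|\ge1$. Since $L\ls\la$, we obtain
\[
|\partial^\alpha\Psi|\ls\kappa^{-2|\alpha|}M_LL^{-|\alpha|}\ls\delta^{-|\alpha|},\qquad|\alpha|\ge2 .
\]
After enlarging $\Omega$ slightly, these bounds hold on every square of side $O(\delta)$ in $(y,z)$ that meets the support of $m$.

Now insert $1=\delta^{-2}\iint\chi_y\chi_z\,dy\,dz$ in the last two variables. On the square centered at $(y,z)$, remove the linear part of $\Psi$ at the center. What remains of $me^{i\Psi}$ has derivatives of size $O(\delta^{-|\alpha|})$. After a smooth cutoff, it has a Fourier series of period $2\pi\delta$ whose coefficients decay rapidly and uniformly. With $h_2=\partial_y\Psi$ and $h_3=-\partial_z\Psi$, this gives
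\begin{equation}\label{block}
\la\kappa|\Lambda'|\ls\sup_{a,b\in\R}\frac1{\delta^2}\int_\Omega\Big|\int U_1(t,x)U_2^y(t,h_2+a)\overline{U_3^z(t,h_3+b)}\,dt\Big|\,dx\,dy\,dz .
\end{equation}
Put $A(x)=\sup_t|U_1(t,x)|$ and $C_j(y)=\sup_\rho\|U_j^y(\cdot,\rho)\|_{L^2_t}$. Then
\[
\|A\|_{L^2}\le\|U_1\|_X,\qquad\|C_j\|_{L^2}\le\delta^{1/2}\|U_j\|_X .
\]
For the central piece $\delta\approx L$. So \eqref{block} and Young's inequality give
\begin{equation}\label{central}
\la|\Lambda'|\ls\delta^{-2}\int_\Omega A(x)C_2(y)C_3(z)\ls\delta^{-2}L\delta\approx1 .
\end{equation}

\subsection{A high frequency factor in $L^2$}

\begin{lemma}\label{Lhigh}
For an intermediate or outer piece and $\{j,j'\}=\{2,3\}$,
\[
\la|\Lambda'|\ls L^{1/2}(\kappa/M)^{1/100}\|U_1\|_X\|U_{j'}\|_X\|U_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalize the three norms to be $1$. Assume first that $U_1$ and $U_{j'}$ have modulation at most $\delta$.

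\emph{Step 1. The case $j=3$: three bounds.} The product $U_1(\cdot,x)U_2^y$ has time frequency within $O(\delta)$ of $\tau=x+y$. So in \eqref{block} we may restrict $U_3^z$ to these time frequencies. Let $G_{\tau,z}(\rho)$ be the $L^2_t$ norm of this restriction. By the Plancherel and Bernstein inequalities,
\[
\iiint G_{\tau,z}(\rho)^2\,d\rho\,d\tau\,dz\ls\delta^2,\qquad
\sup_\rho G_{\tau,z}^2\ls\delta\int G_{\tau,z}^2\,d\rho .
\]
Call a line on which $\tau$ and $z$ are constant a \emph{fiber}, and parametrize it by $x$. Consider a subset $\mathcal E\subset\Omega$. Suppose that its sections with $(x,y)$ fixed have measure at most $\ell$. By Cauchy--Schwarz, its contribution to the right side of \eqref{block} is
\[
\ls\delta^{-2}(\delta\ell)^{1/2}\Big(\int_{\mathcal E}G_{\tau,z}(h_3+b)^2\,dx\,d\tau\,dz\Big)^{1/2}.
\]
If $\mathcal E$ meets each fiber in measure at most $\ell'$, this is
\begin{equation}\label{b1}
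\ls(\ell\ell')^{1/2}.
\end{equation}
Suppose instead that $h_3$ is at most two-to-one on each fiber of $\mathcal E$, with derivative at least $H$ in absolute value. A change of variables then gives the bound
\begin{equation}\label{b2}
\ls L^{1/2}(\delta H)^{-1/2}.
\end{equation}

For $\mathcal E=\Omega$ we can take $\ell\ls\kappa^2L$ and $\ell'\ls\kappa^2$. This is clear if $\kappa\approx1$. If $\kappa\ll1$, then $|\partial_zD|=2|\Phi|\approx\la$, and the derivative of $D$ along a fiber is $4(y-x)\approx\la^2$. Thus \eqref{b1} gives the third bound,
\begin{equation}\label{b3}
\la|\Lambda'|\ls\kappa L^{1/2}.
\end{equation}

\emph{Step 2. The case $j=3$: the gain in $M$.} Let $M_L\ge1$ and $\eta=M^{-1/8}$. By \eqref{grad}, the derivative of $\partial_z\Psi$ along a fiber is $z^{-1}D^{-3/2}\Theta$, where
\[
\Theta=2(x+y)p+(y-x)q\,\Phi-k_3\Phi^2,\qquad p=k_1y+k_2x,\quad q=k_1-k_2 .
\]
On a fiber $\Theta$ is affine in $x$, so $h_3$ is at most two-to-one wherever $\Theta\ne0$. We have $p+xq=k_1(x+y)$, $k_*\ls|k_1|+|q|$ and $(L+L^2)\la^{-2}\ls\min(1,L)$. Hence
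\[
|p|+L|q|\gtrsim k_*L+|k_1|L^2=\la^3M_L/L .
\]

The set $|y-x|\le\eta\la^2$ meets each fiber in measure $O(\eta)$. Outside this set, fix $(x,y)$ and regard $\Theta$ as a quadratic polynomial in $\Phi$. Its supremum on $|\Phi|\le L$ is $\gtrsim\eta\la^5M/L$. Therefore $|\Theta|\gtrsim\eta^3\la^5M/L$, except on a set of $z$ of measure $O(\eta L)$.

By \eqref{b1}, the two exceptional sets contribute $O((\eta L)^{1/2})$. On the rest we use \eqref{b2} with $H\approx\eta^3M/L$, so that $\delta H\approx\kappa^2M^{1/8}$. Altogether $\la|\Lambda'|\ls\kappa^{-2}M^{-1/16}L^{1/2}$. Combining this with \eqref{b3}, we get for all values of $M$
\begin{equation}\label{b4}
\la|\Lambda'|\ls\kappa^{1/4}M^{-1/64}L^{1/2}.
\end{equation}

\emph{Step 3. The case $j=2$.} Exchange the roles of $y$ and $z$, and put $\tau=z-x$. Fibers now have $\tau$ and $y$ constant. For $\kappa\ll1$ we have $|\partial_yD|=|4x+2\Phi|\approx\la$, and the derivative of $D$ along a fiber is $4y$. So \eqref{b3} holds again. The derivative of $h_2$ along a fiber is $-D^{-3/2}\Theta$, where
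\[
\Theta=2k_1y-k_2\Phi=2k_1(z-x)-(2k_1+k_2)\Phi .
\]
This is constant on fibers. For fixed $(x,z)$ it is affine in $\Phi$, and its supremum on $|\Phi|\le L$ is $\gtrsim|k_1|\la^2+|2k_1+k_2|L\gtrsim\la^3M_L/L$. So we can take $H\approx\eta M/L$ outside a set of $y$ of measure $O(\eta L)$. This gives \eqref{b4}.

\emph{Step 4. General modulations.} Let $L_*=LM/\kappa$. Split each of $U_1$ and $U_{j'}$ into its $Q_{\le\delta}$ part, its $Q_{>L_*}$ part, and $O(\log(2M/\kappa))$ parts with dyadic modulation.

By Lemma \ref{LV}, a dyadic part has the form $\int e^{it\sigma}e^{itE}f_\sigma\,d\sigma$ with $\int\|f_\sigma\|_{L^2}d\sigma\ls1$. The factor $e^{it\sigma}$ can be moved onto $U_j$, so \eqref{b4} applies to these parts.

At a fixed time, Schur's test bounds the integrand of $\la\Lambda'$ by $L\prod\|U_i(t)\|_{L^2}$. So a term containing a $Q_{>L_*}$ part is $O(LL_*^{-1/2})=O(L^{1/2}(\kappa/M)^{1/2})$. Finally, $\kappa^{1/4}M^{-1/64}\log^2(2M/\kappa)\ls(\kappa/M)^{1/100}$.
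\end{proof}

\subsection{The low frequency factor in $L^2$}

\begin{lemma}\label{Llow}
For an intermediate piece,
\[
\la|\Lambda'|\ls L^{1/2}\jb L^\beta M^{-\beta/10}\|U_1\|_{L^2}\|U_2\|_X\|U_3\|_X .
\]
\end{lemma}

\begin{proof}
We begin with a crude bound. In \eqref{block} use $|U_3^z(t,\rho)|\ls\delta^{1/2}\|\chi_zU_3(t)\|_{L^2}$. Apply Cauchy--Schwarz first in $(y,z)$ and then in $(t,x)$. Since $L\delta^{-1/2}\approx L^{1/2}M^{1/4}$, we obtain
\[
\la|\Lambda'|\ls L^{1/2}M^{1/4}\|U_1\|_{L^2}\|U_2\|_Y\|U_3\|_{L^\infty L^2}.
\]
The same holds with the indices $2$ and $3$ exchanged. We apply Lemma \ref{LV} to $U_3$ and then to $U_2$, with $J\approx\log(2M)$. Thus it suffices to treat free solutions $U_j=e^{itE}f_j$, $\|f_j\|_{L^2}=1$, and to obtain the constant $L^{1/2}\jb L^\beta M^{-\beta/8}$. For this we show that
\begin{equation}\label{free}
\|F\|_{L^2_{\tau,x}}\ls L^{1/2}\min\big(1,\jb LM^{-1/8}\big),
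\end{equation}
where
\[
F(\tau,x)=\int(me^{i\Psi})(x,y,y+\tau)f_2(y)\overline{f_3(y+\tau)}\,dy .
\]

The function $F$ is bounded and supported in $x\approx1$, $|\tau-x|\le2L$. This gives the first bound in \eqref{free}. Put $\eta=M^{-1/4}$ and $\ell=\min(1,L)$. The region $|\tau|\le\eta$ contributes $O((\eta L)^{1/2})$, which is acceptable.

Fix $|\tau|\ge\eta$ and a unit interval $I$. Let $\mathcal T$ be the operator from $L^2_y(I)$ to $L^2_x$ with kernel $(me^{i\Psi})(x,y,y+\tau)$. The kernel of $\mathcal T^*\mathcal T$ at $(y,y')$ is an oscillatory integral in $x$ over an interval of length $O(\ell)$. Its amplitude has bounded variation. By \eqref{grad}, the derivative of its phase is, up to sign,
\[
\frac{k_1\tau-(k_1+2k_2)x}{2x}\,\big(D(y)^{-1/2}-D(y')^{-1/2}\big),\qquad D(y)=4xy-(\tau-x)^2 .
\]
The second factor has size $\approx\la^{-3}|y-y'|$. We have $|k_1\tau|+|k_1+2k_2|\gtrsim\eta k_*$. So the first factor is $\gtrsim\eta^2\ell k_*$ in absolute value, outside an interval of length $O(\eta\ell)$.

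The derivative of the phase is algebraic of bounded degree, so it has a bounded number of intervals of monotonicity. Also $\ell^2k_*\la^{-3}\gtrsim M\jb L^{-3}$. Van der Corput's lemma therefore bounds the kernel of $\mathcal T^*\mathcal T$ by a constant times
\[
\ell\Big(\eta+\min\Big(1,\frac{\jb L^3}{\eta^2M|y-y'|}\Big)\Big).
\]
Using $\min(1,a)\le a^{1/2}$ and Schur's test, we get $\|\mathcal T\|\ls\ell^{1/2}\jb LM^{-1/8}$. Now integrate in $\tau$, recalling that $|\tau|\ls\jb L$, and sum over a partition into unit intervals $I$. This multiplies the bound by
\[
\sum_I\|f_2\|_{L^2(I)}\|f_3\|_{L^2(I+O(\jb L))}\ls\jb L^{1/2}.
\]
Since $\ell\jb L\approx L$, we obtain \eqref{free}.
\end{proof}

\subsection{Proof of Proposition \ref{Ptri}}

The central piece is bounded by \eqref{central}. Any other piece vanishes when all three modulations are at most $cL$. So it is a sum of at most three terms, each containing a factor $Q_{>cL}U_j$. For outer pieces only $j=2,3$ occur, since $u_1$ has modulation at most $c\la$.

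For $j=2,3$ we use Lemma \ref{Lhigh} and $\|Q_{>cL}U_j\|_{L^2}\ls L^{-1/2}$. For $j=1$ we use Lemma \ref{Llow} and $\|Q_{>cL}U_1\|_{L^2}\ls L^{-1/2}\jb L^{-\beta}$. In every case $\la|\Lambda'|\ls(\kappa/M)^{\beta/10}$. For intermediate pieces $M_L>1$ and $M_{2L}\ge4M_L$, so the sum over $L$ is bounded. The sum of the outer pieces over $\kappa$ is bounded as well. \qed

\section{Bilinear estimates}

\begin{proof}[Proof of Theorem \ref{Tbil}]
Let $u_1,u_2$ have single modes, frequencies $\la_1,\la_2$, and norm $1$ in $X_{\la_1},X_{\la_2}$. Put $\la=\max(\la_1,\la_2)$ and $F=P_\nu(\tilde u_1\tilde u_2)$, where $\nu\ls\la$. Then $\|F\|_{L^2}\ls1$ by Lemma \ref{LV}. A test function of frequency $\nu$ satisfies $\|G\|_*\ls(\la/\nu)^\beta\|G\|_X$. So Proposition \ref{Ptri} gives $\|F\|_N\ls\la^{-1}(\la/\nu)^\beta$. By \eqref{duh},
\[
\|\I F\|_{X_\nu}\ls\la^{-1}(\la/\nu)^{3\beta}.
\]

Modes add under multiplication and change sign under conjugation. A derivative $\partial_l$ shifts the mode by $\pm1$ and multiplies $U$ by a constant times $\sqrt E$. Since $\A$ is a convolution algebra,
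\begin{equation}\label{dyad}
|\B(P_{\la_1}u,P_{\la_2}v)|_\nu\ls\epsilon(\nu,\la)\,|u|_{\la_1}|v|_{\la_2}.
\end{equation}
Here $\epsilon=(\la/\nu)^{3\beta}$ in general, and $\epsilon=(\nu/\la)^{1-3\beta}$ in divergence form. The same bound holds on $[0,T]$, as we see by extending each piece.

In divergence form, sum the lower input frequency in $\ell^1$ and apply Schur's test to the other two frequencies. This proves the estimate for all $s\ge0$. For general $B$ the same argument handles the terms with $\nu\approx\la$.

There remain the terms with $\nu\ll\la$ for general $B$. In these $\la_1\approx\la_2$. When $\nu\le1$ and $T$ is bounded, \eqref{short} and Bernstein's inequality from $L^1$ to $L^2$ allow us to take $\epsilon=\la\nu^{1-2\beta}$. We use this value for $\nu\le\jb\la^{-2}$, and the general one otherwise. Then $\sum_\nu\epsilon\ls\jb\la^{9\beta}$. As $9\beta\le s$, these terms contribute
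\[
\ls\sum_{\la_1\approx\la_2}\jb{\la_1}^{2s}|u|_{\la_1}|v|_{\la_2}\ls\|u\|_{Z^s_T}\|v\|_{Z^s_T}.
\]

Each single term of the expansion tends to $0$ as $T\to0$, by \eqref{short}. Dominated convergence gives the same for the sum.
\end{proof}

\section{The linearized equation}

\begin{proof}[Proof of Theorem \ref{Tinv}]
It suffices to find $N$ such that $\|\cL^N\|\le\frac12$ on $Z^s_T$ for all small $T$. Indeed, we then have $(1-\cL)^{-1}=(1-\cL^N)^{-1}\sum_{i<N}\cL^i$.

\emph{Step 1. Cutting the data into annuli.} The characteristic function of a disc is a multiplier on $\dot H^{\pm1/4}(\R^2)$, uniformly in the radius. This follows from the theorem of Strichartz \cite{S} for $H^{1/4}$, by localization, scaling and duality. Let $\zeta$ be a smooth radial cutoff with $0\le\zeta\le1$ and radial variation at most $2$. It is a superposition of such characteristic functions and a constant, and it commutes with $\Pi_k$. Hence
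\[
\|(\zeta f)_{\mu,k}\|_{L^2}\ls\sum_{\mu'}\min(\mu/\mu',\mu'/\mu)^{1/4}\|f_{\mu',k}\|_{L^2}.
\]
So these cutoffs are uniformly bounded on $\cH^0$. By dominated convergence, $\|\zeta u_0\|_{\cH^0}$ is small if $\zeta$ is supported in a set of small area, or outside a large disc.

Let $\varepsilon>0$ be small, depending only on $B$, $s$, $\beta$ and $\A$. Choose radii $0=r_0<\dots<r_{n+1}=\infty$ and a partition of unity $\zeta_1,\dots,\zeta_n$ by such cutoffs. We require that $\zeta_j$ be supported in $r_{j-1}\le|x|\le r_{j+1}$ and that $\|\zeta_ju_0\|_{\cH^0}\le\varepsilon$. Next choose $N$ with
\[
2^{-N}(N+1)^{2n+2}\le\tfrac18 .
\]
Then choose $\phi\in C_c^\infty$, with finitely many modes, close to $u_0$ in $\cH^s$. By Theorem \ref{Tbil} we can arrange that replacing $u_0$ by $\phi$ changes $\cL^N$ by at most $\frac18$, for all $T\le1$. We can also arrange that $a_j=\zeta_j\phi$ satisfies $\|a_j\|_{\cH^0}\le2\varepsilon$.

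\emph{Step 2. Reduction to vector fields.} Let $\Gamma$ be large and dyadic. We write $o(1)$ for a quantity which tends to $0$ when first $T\to0$ and then $\Gamma\to\infty$. Such quantities may depend on $\phi$ and $N$.

Put $b_j=P_{\le\sqrt\Gamma}\,a_j$ and $b=\sum b_j$. Then $b_j\to a_j$ in the Schwartz topology as $\Gamma\to\infty$. Regarded as a function constant in time, $b_j=Sb_j-\I\Delta b_j$. By \eqref{short}, $\|b_j-Sa_j\|_{Z^s_T}=o(1)$. So we may replace $\cL$ by $\cL_b=2\B(b,\cdot)$. By \eqref{short} and Bernstein's inequality, $\|\cL_bP_{\le\Gamma}\|=o(1)$.

It remains to apply $\cL_b^N$ to functions with spectrum in $|\xi|\ge\Gamma$. Through $N$ applications the spectrum stays in $|\xi|\ge\Gamma/2$. A piece $w$ of frequency $\la\gtrsim\Gamma$ and mode $k$ produces only frequencies $\approx\la$ and modes $\pm k+O_{\phi,N}(1)$. So it is enough to prove $o(1)$ bounds on single pieces, uniformly in $\la$ and $k$.

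Write
\[
2B(b_j,w)=W_jw+W_j'\bar w+R_j(w).
\]
Here $W_j$ and $W_j'$ are vector fields whose matrix coefficients are linear in $b_j,\bar b_j$, and $R_j$ contains no derivative of $w$. By \eqref{short}, $\I R_j=o(1)$.

The term $W_j'\bar w$ is nonresonant. Since $b_j$ is constant in time, its pairing with a test function $G$ vanishes when $w$ and $G$ both have modulation at most $c\la^2$. In the other terms, estimate the factor with high modulation by Lemma \ref{LV} and the other factor by \eqref{smooth}. This bounds the $N$ norm by $O(\la^{-1/2}\|w\|_{X_\la})$. The $L^2$ norm is $O(\la^{1/2}\|w\|_{X_\la})$, by \eqref{smooth}. So this term is $o(1)$, by \eqref{duh}.

Thus $\cL_b=\sum_j\I W_j+o(1)$ at high frequencies. There the case $\nu\approx\la$ of \eqref{dyad} gives
\[
\|\I W_j\|\ls\|b_j\|_{Z^0_T}\ls\varepsilon+o(1),
\]
with constants independent of $\phi$, $n$ and $N$. We fix $\varepsilon$ so that $\|\I W_j\|\le\frac14+o(1)$.

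\emph{Step 3. Words that a line can visit.} Expand $(\sum\I W_j)^N$ into the products $\I W_{j_1}\cdots\I W_{j_N}$. Call the word $(j_1,\dots,j_N)$ \emph{visible} if there are $x,\xi$ and $t_1\ge\dots\ge t_N$ such that $\zeta_{j_i}(x-2t_i\xi)\ne0$ for all $i$.

For such a word, define $l_i$ by $r_{l_i}\le|x-2t_i\xi|<r_{l_i+1}$. By convexity, the sequence $l_i$ is first nonincreasing and then nondecreasing. There are at most $(N+1)^{2n+2}$ such sequences, and $j_i\in\{l_i,l_i+1\}$. So the visible words contribute at most
\[
2^N(N+1)^{2n+2}4^{-N}+o(1)\le\tfrac18+o(1).
\]

\emph{Step 4. The other words.} Fix a word that is not visible. Applied to a piece $w$ of frequency $\la$, the product equals $\I F$, where up to a constant
\begin{align*}
F(t_1)&=\int_{0<t_N<\dots<t_2<t_1}\mathcal K\,w(t_N)\,dt_2\cdots dt_N,\\
\mathcal K&=W_{j_1}S(t_1-t_2)W_{j_2}\cdots S(t_{N-1}-t_N)W_{j_N}\tilde P_\la .
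\end{align*}
Here $\tilde P_\la$ is an enlarged projection. Such a projection can be inserted next to every factor $S$. Nonstationary phase gives
\[
\|\jb x^{-3}\nabla S(t)\tilde P_\la\jb x^{-3}\|_{L^2\to L^2}\ls\la\jb{\la t}^{-2},
\]
and therefore
\begin{equation}\label{K1}
\|\jb x\mathcal K\jb x\|\ls\la^N\prod_{i<N}\jb{\la(t_i-t_{i+1})}^{-2}.
\end{equation}

We claim that also
\begin{equation}\label{K2}
\|\jb x\mathcal K\jb x\|\le o(1)\la^N .
\end{equation}
Commute all derivatives to the right, at a cost $O(\la^{N-1})$, and replace each $b_j$ by $a_j$, at a cost $o(1)\la^N$. Absorb the weights into the first and last coefficients, using $\|\jb x^{-1}\partial^\alpha\tilde P_\la\jb x\|\ls\la^{|\alpha|}$. It remains to bound products $\prod_iS(-t_i)c_iS(t_i)$, where $c_i\in C_c^\infty$ vanishes wherever $\zeta_{j_i}$ does.

Write each $c_i$ as a Fourier integral. With $D=-i\nabla$, we have the exact identity
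\[
\prod_iS(-t_i)e^{ix\cdot\eta_i}S(t_i)=e^{i\vartheta}\,e^{ix\cdot\sum\eta_i}\,e^{-2i\sum t_i\eta_i\cdot D},
\]
where $\vartheta$ is a real number and $|\vartheta|\ls_NT\sum|\eta_i|^2$. Replacing $e^{i\vartheta}$ by $1$ costs $O(T)$ in operator norm. What is left is the pseudodifferential operator with symbol $\prod_ic_i(x-2t_i\xi)$. This symbol is zero, because the word is not visible. This proves \eqref{K2}.

Interpolating \eqref{K1} and \eqref{K2} gives the bound $o(1)\la^N\prod\jb{\la(t_i-t_{i+1})}^{-3/2}$. By Young's inequality in time,
\[
\|\jb xF\|_{L^2}\le o(1)\,\la\,\|\jb x^{-1}w\|_{L^2}
\]
on $[0,T]$. The two estimates in \eqref{smooth} show that this word contributes $o(1)$. In total, $\|\cL^N\|\le\frac14+o(1)$.
\end{proof}

\section{Decay and optimality}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $h$ have mode $k$ and frequency $\nu$. Then
\[
\|h\|_{L^2(|x|\le r)}\ls\min(1,r\nu/\jb k)\,\|h\|_{L^2}.
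\]
This follows from $|kh|=|\mathcal Rh|\le|x||\nabla h|$, or from Bernstein's inequality if $k=0$. Summing over dyadic $r$ and dualizing, we get for $m<1$
\[
\|g_{\nu,k}\|_{L^2}\ls(\nu/\jb k)^m\,\||x|^m\Pi_kg\|_{L^2}.
\]
Apply this to $g=f_\la$. For $\nu\approx\la$ it gives the factor $\jb{k/\la^2}^{-m}$. For $\nu\le\la=1$ it gives the factor $\nu^m\jb k^{-m}$. The corollary follows from Cauchy--Schwarz, since
\[
\sum_k\jb k^{-2\sigma}\jb{k/\la^2}^{-2m}\ls\la^{2\max(0,1-2\sigma)}\log(2\la).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}]
(a) Suppose that the Lipschitz bound holds. Let $\phi,\psi$ be Schwartz functions with $\|\phi\|_{H^{s,\sigma}}\le r/2$. By Theorem \ref{Tmain} and compactness, the solution with data $z\phi+z'\psi$ exists for $|z|\le1$ and small $|z'|$, on a time interval that depends only on $\phi$. It is holomorphic in $(z,z')$. The Lipschitz bound controls its $z'$ derivative at $z'=0$. Cauchy's estimate in $z$ then gives, on that interval,
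\[
\|2\I(\partial_1S\phi\;\partial_1S\psi)(t)\|_{H^{s,\sigma}}\le C\|\psi\|_{H^{s,\sigma}}.
\]

Take $\psi=e^{i\la\omega\cdot x}g$ with $g\in C_c^\infty$ and $|\omega|=1$, and take $t=\rho/(2\la)$. By the Galilean formula, the function on the left is $e^{i\la\omega\cdot x+it\la^2}G_\la$. As $\la\to\infty$, in the Schwartz topology,
\[
G_\la(x)\to\omega_1\,g(x+\rho\omega)\int_0^\rho\partial_1\phi(x+r'\omega)\,dr' .
\]
If $G_\la\to G\in C_c^\infty$ in that topology, then
\[
\la^{-s-\sigma}\|e^{i\la\omega\cdot x}G_\la\|_{H^{s,\sigma}}\to\||x\wedge\omega|^\sigma G\|_{L^2}.
\]
Indeed, the joint moments of the commuting operators $-\Delta/\la^2$ and $-i\mathcal R/\la$ converge to those of $1$ and $x\wedge\omega$. Since $g$ is arbitrary, we conclude that for all $x$, $\rho$, $\omega$ and $\phi$,
\[
\Big|\omega_1\int_0^\rho\partial_1\phi(x+r'\omega)\,dr'\Big|\ls\|\phi\|_{H^{s,\sigma}}.
\]

For $\omega=(1,0)$ this bounds $\|\phi\|_{L^\infty}$. When $s\le1$, that is false already for radial $\phi$. For $\omega=(1,1)/\sqrt2$, integration over the whole line through the origin bounds $|\int_\R\rho\,\hat\phi(\rho\omega^\perp)\,d\rho|$. Take $\hat\phi=a(|\xi|)h(\theta)$, with a fixed bump $a\ge0$ and with $h$ supported near the direction $\omega^\perp$. We get $|h(\omega^\perp)|\ls\|h\|_{H^\sigma(\mathbb S^1)}$, which is false when $\sigma\le\frac12$.

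(b) The mixed part of $B(u,u)$ is $\bar u\,b\cdot\nabla u+u\,b'\cdot\nabla\bar u$, and $b\ne b'$ by hypothesis. Take $\hat u_0=f(|\xi|^2-\la^2)h(\theta)$, where $f,h\ge0$ are fixed bumps and $f(0)>0$. Let $h$ be supported in a short arc on which $(b-b')\cdot\xi/|\xi|$ is close to a nonzero constant. Then $\|u_0\|_{\cH^0}\approx1$ as $\la\to\infty$.

Only the mixed part contributes at frequencies $|\eta|\le1$. Up to a constant, its symbol is $(b-b')\cdot\xi+b'\cdot\eta$. All the phases in Duhamel's formula are $O(t)$. So for small $t$, the Fourier transform of $\B(Su_0,Su_0)(t)$ at $\eta$ has modulus
\[
\gtrsim t\la\int\hat u_0(\xi)\hat u_0(\xi-\eta)\,d\xi .
\]
Let $\eta$ be orthogonal to a direction in a fixed subarc where $h\gtrsim1$, with $\la^{-1}\ll|\eta|\le1$. Then the integrand is $\gtrsim1$ on a set of area $\approx(\la|\eta|)^{-1}$. The Fourier transform is therefore $\gtrsim t/|\eta|$ for these $\eta$, and the $L^2$ norm is $\gtrsim t\sqrt{\log\la}$.
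\end{proof}

\begin{thebibliography}{99}
\bibitem{B1} I. Bejenaru, \emph{Quadratic nonlinear derivative Schr\"odinger equations -- Part 1}, arXiv:math/0512041.
\bibitem{B2} I. Bejenaru, \emph{Quadratic nonlinear derivative Schr\"odinger equations -- Part 2}, arXiv:math/0602600.
\bibitem{B3} I. Bejenaru, \emph{A new resolution space for nonlinear Schr\"odinger equations and applications}, arXiv:2606.13927.
\bibitem{BT} I. Bejenaru and D. Tataru, \emph{Large data local solutions for the derivative NLS equation}, J. Eur. Math. Soc. 10 (2008); arXiv:math/0610092.
\bibitem{C} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966), 135--157.
\bibitem{D} J.-M. Delort, \emph{Global solutions for small nonlinear long range perturbations of two dimensional Schr\"odinger equations}, M\'em. Soc. Math. Fr. 91 (2002).
\bibitem{EGS} M. B. Erdo\u gan, M. Goldberg and W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, arXiv:0705.0546.
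\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, \emph{Global solutions for 2D quadratic Schr\"odinger equations}, arXiv:1001.5158.
\bibitem{G} A. Gr\"unrock, \emph{On the Cauchy- and periodic boundary value problem for a certain class of derivative nonlinear Schr\"odinger equations}, arXiv:math/0006195.
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{HKO1} H. Hirayama, S. Kinoshita and M. Okamoto, \emph{Well-posedness for a system of quadratic derivative nonlinear Schr\"odinger equations with radial initial data}, arXiv:1811.08324.
\bibitem{HKO2} H. Hirayama, S. Kinoshita and M. Okamoto, \emph{Sharp well-posedness for the Cauchy problem of the two dimensional quadratic nonlinear Schr\"odinger equation with angular regularity}, arXiv:2209.12176.
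\bibitem{H} R. A. Hunt, \emph{On the convergence of Fourier series}, in Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235--255.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Smoothing effects and local existence theory for the generalized nonlinear Schr\"odinger equations}, Invent. Math. 134 (1998), 489--545.
\bibitem{M} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.
\bibitem{S} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967), 1031--1060.
\end{thebibliography}

\end{document}
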